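# Must Events Be Relative to Be Created in Time?

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how much Lorentz invariance must be given up if measurement events are absolute and come into being one after another. Toussaint has argued that relational quantum mechanics (RQM) can generate its events in time if they are not absolute. Whether this sacrifice is necessary depends on whether a randomly chosen order of generation could be Lorentz invariant in its probabilities. For orders independent of the measurement settings, I compute the least possible frame dependence of these probabilities, for every bipartite Bell experiment, every range of boosts and every dimension. With two or more space dimensions and all boosts, it equals the nonlocal fraction of the correlations. With one, it is zero. In three space dimensions and with fast measurements, the maximal quantum violation of the CHSH inequality is compatible with invariance up to the speed $(\sqrt2-1)c$ and no further. Orders that depend on the settings cannot restore full invariance. Relative events, in contrast, admit a fully covariant temporal law in every finite quantum network.

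## 1 Introduction

RQM describes the world through events, in which a variable of one system takes a value relative to another system (Rovelli 1996). I use the version of Adlam and Rovelli (2023). Three of its postulates matter here, and they can be paraphrased as follows.

1. **Intrinsic relations.** How two systems are related does not depend on what goes on outside their perspectives.
2. **Cross-perspective links (CPLs).** If Alice's record of a result is intact and Bob reads it, he finds the result she obtained.
3. **Internally consistent descriptions.** If Bob repeats Alice's measurement and also reads her record, his two findings agree.

Adlam and Rovelli (2022) regard the events as absolute. Following Esfeld and Gisin (2014), they conclude that relativity forbids generating them in time, so that the whole history must be fixed at once. Toussaint (2023) replies that CPLs do not force events to be absolute, and that relative events can be generated in time. He argues this informally for one entangled pair, and he accepts that an objective order of generation would conflict with relativity.

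This leaves two questions. Is giving up absolute events necessary, even if the order of generation is left to chance? And is it sufficient for arbitrary quantum interactions? The main result, Theorem 1, answers the first question by finding the exact price of absolute events. Theorem 2 answers the second. Together they turn Toussaint's sufficient condition into a necessary and sufficient one, for laws that are covariant and intrinsic in the sense defined below.

Section 2 explains why earlier arguments do not settle the first question. Section 3 states and proves Theorem 1. Section 4 applies it to RQM and constructs the law for relative events. Section 5 summarizes the results.

## 2 Random Orders or Why Absolute Events Might Be Harmless

Suppose Alice and Bob violate a Bell inequality at space-like separation. If their results are generated in time, one result must sometimes depend on what has already happened on the other side. Gisin (2011) and Esfeld and Gisin (2014) object that this cannot be described in the same way in every frame. Rutzinger (2026) extends the argument to probabilistic causal models. He assumes a causal graph for each frame in which no cause is later than its effect, and he requires the graphs to agree up to the directions of their arrows. For criticism of Esfeld and Gisin, see Muciño et al. (2026).

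However, a symmetry of a stochastic law need not be a symmetry of each run. Nature might toss a fair coin to decide whether Alice or Bob goes first. There would then be an objective order in each run, but the law would favour no frame. Drezet (2019) considers a related idea, a randomly chosen foliation, and notes that the invariant distribution he uses cannot be normalized. This leaves open orders that come from no flat foliation, and orders that relate only some pairs of events.

The closest earlier work is by Percival (1998, 1999). He places two Bell experiments in relative motion so that their hidden influences can form a loop. If the influences occur independently, with frame-independent probabilities, the loop has positive probability. To remove the independence assumption, Percival (1998, Section 5) uses $2N+1$ experiments boosted along one line. He argues that no two can carry an influence together, so that each does so with probability at most $1/(2N+1)$.

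This last step fails. A loop needs two influences in opposite directions, and all the collinear experiments can carry one from left to right. Indeed, a single coin can choose between generating all events in the order of $t-z$ and generating them in the order of $t+z$, where $z$ runs along the line. Both orders are invariant under the boosts in question, and neither produces a loop.

I keep Percival's idea of using many boosted copies, but let them move in different directions. This gives not only an impossibility result but the exact limit of what is possible. I know of no earlier result of that kind.

## 3 The Price of Absolute Events

### 3.1 The setting

Space-time is Minkowski space with $n$ space dimensions, and $c=1$. A Bell experiment has no-signalling statistics $P(a,b|x,y)$, with finitely many outcomes, $m_A$ settings for Alice and $m_B$ for Bob. Its *nonlocal fraction* $\nu$ is the least $r$ such that $P\ge(1-r)L$ entrywise for some Bell-local $L$ (Elitzur, Popescu and Rohrlich 1992). Thus

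$$P=(1-\nu)L+\nu R,\tag{1}$$

with $L$ local and $R$ no-signalling. A Bell inequality is violated exactly when $\nu>0$.

In the rest frame of the experiment, the settings are chosen at the points $X$ and $Y$, and the outcomes occur at $A$ and $B$:

$$X=(0,-\tfrac{\ell}{2}e),\quad A=(w\ell,-\tfrac{\ell}{2}e),\quad Y=(0,\tfrac{\ell}{2}e),\quad B=(w\ell,\tfrac{\ell}{2}e).$$

Here $e$ is a unit vector, and $w\in(0,1)$ is the duration of a measurement divided by the distance $\ell$ between the laboratories.

Fix a reference frame and a number $\beta\in(w,1]$. A *copy* of the experiment is obtained by a rotation, a boost of speed at most $\beta$, and a translation. The value $\beta=1$ means that all boosts are allowed. An *arrangement* is a finite collection of copies with independent sources.

**Definition.** A *law for absolute events* assigns to each arrangement a probability space $(\Lambda,\mu)$. A *run* consists of a point $\lambda\in\Lambda$ and a choice $s$ of all settings. For each run the law specifies, measurably in $\lambda$, one pair of outcomes $(a_i,b_i)$ for each copy $i$. It also specifies which of the *channels* $X_i\to B_i$ and $Y_i\to A_i$ are open. Four conditions are required.

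- **(G1)** The measure $\mu$ does not depend on $s$.
- **(G2)** If $X_i\to B_i$ is closed, changing $x_i$ alone does not change $b_i$. The same holds for $Y_i\to A_i$, with $y_i$ and $a_i$.
- **(G3)** The open channels and the light-cone order together form no directed cycle.
- **(G4)** For each $s$, the outcomes have the distribution $\prod_iP(a_i,b_i|x_i,y_i)$.

The law is *setting-independent* if the set of open channels depends only on $\lambda$.

Consider any process that produces events one after another, using chance and whatever it has produced so far. Suppose it never produces an event before that event's causal past, and that the settings are free. Such a process satisfies (G1)–(G3), with $\lambda$ the list of random numbers it consumes. One may call $X\to B$ open when $X$ is produced before $B$. If part of that order is regarded as mere bookkeeping, one may instead call it open only when $B$ has access to the setting at $X$, or only when $b$ really depends on $x$. The definition covers all three readings.

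Condition (G4) is the quantum prediction for independent sources. The hidden channels of different copies may be correlated in any way.

I call a law *covariant and intrinsic* if the chance that a channel is open, given that copy's settings, is the same for every copy in every arrangement. The chance then depends neither on how the experiment moves nor on which unrelated experiments are performed. The second requirement is in the spirit of the postulate of intrinsic relations.

For a setting-independent law, the failure of this condition can be measured. Let $p_-$ and $p_+$ be the infimum and supremum of the chance that $X\to B$ is open, over all copies in all arrangements. Define $q_-$ and $q_+$ likewise for $Y\to A$. The *spread* of the law is

$$\Delta=\max\{p_+-p_-,\;q_+-q_-\}.$$

Finally, let $\sigma$ be the uniform probability measure on the sphere $S^{n-1}$, and put

$$u=\frac{\beta-w}{1-\beta w},\qquad \kappa=\sigma\{\omega:\omega_1\ge u\}.$$

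So $\kappa=1/2$ for $n=1$, $\kappa=\arccos(u)/\pi$ for $n=2$, and $\kappa=(1-u)/2$ for $n=3$.

**Theorem 1.**

(a) *The least spread of a setting-independent law for absolute events is attained and equals*

$$\Delta_{\min}=\max\{0,\;\nu(1-\kappa)-\kappa\}.$$

*In particular, such a law can be covariant and intrinsic if and only if $\nu\le\kappa/(1-\kappa)$.*

(b) *If any law for absolute events, setting-independent or not, is covariant and intrinsic, then $\nu\le(m_A+m_B)\kappa$.*

### 3.2 Why the spread cannot be smaller

For $n=1$ the lower bound in (a) and the bound in (b) are trivial. For $n\ge2$, the case $\beta=1$ follows by letting $\beta$ tend to $1$. So assume $n\ge2$ and $\beta<1$.

Put $\theta=\arccos u$ and choose $0<\delta<\pi/2-\theta$. Let $\kappa_\delta$ be the measure of a spherical cap of angular radius $\theta+\delta$. Then $\kappa_\delta<1/2$, and $\kappa_\delta\to\kappa$ as $\delta\to0$.

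**Lemma.** *There are positive weights $\sigma_1,\dots,\sigma_K$ summing to one with the following property. For every $M$, there is an arrangement of $K$ groups of $M$ copies such that, in every run, the groups containing an open channel $X\to B$ have total weight at most $\kappa_\delta$. There is also such an arrangement for $Y\to A$.*

*Proof.* Given a unit vector $\omega$, rotate $e$ to $\omega$ and boost the experiment to the velocity $-\beta\omega$. Then

$$B-X=v(\omega)=\rho\,(-u,\omega),\qquad \rho=\frac{\ell(1-\beta w)}{\sqrt{1-\beta^2}}.$$

Translate this copy so that $X=-v(\omega)/2$ and $B=v(\omega)/2$. For two such copies, with directions $\omega$ and $\omega'$,

$$X'-B=X-B'=\frac{\rho}{2}\bigl(2u,\,-\omega-\omega'\bigr).$$

This vector is time-like and future-directed exactly when $|\omega+\omega'|<2u$, that is, when the angle between $\omega$ and $\omega'$ exceeds $2\theta$. In that case each copy's $B$ lies in the past of the other's $X$. By (G3), the two channels cannot both be open.

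Divide the sphere into finitely many cells of angular diameter at most $\delta$ and positive measures $\sigma_k$. Choose $\omega_k$ in cell $k$. Group $k$ consists of $M$ slightly translated versions of the copy with direction $\omega_k$. The translations are small enough to preserve the finitely many time-like relations just found.

In any run, the directions of the groups containing an open $X\to B$ are pairwise at most $2\theta$ apart. The closure $Z$ of the union of their cells therefore has diameter at most $2(\theta+\delta)$. It remains to show that $\sigma(Z)\le\kappa_\delta$.

This follows from the isoperimetric inequality on the sphere (Schmidt 1948), which is elementary for the circle. It says that if a nonempty closed set has the measure of a cap of radius $\alpha$, then its $\varepsilon$-neighbourhood has at least the measure of a cap of radius $\alpha+\varepsilon$. Now $Z$ and $-Z$ are at distance at least $\pi-2(\theta+\delta)$. For $\varepsilon<\pi/2-\theta-\delta$, their $\varepsilon$-neighbourhoods are disjoint and congruent, so each has measure at most $1/2$. Hence $\alpha+\varepsilon\le\pi/2$ for all such $\varepsilon$, and $\alpha\le\theta+\delta$.

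Exchanging Alice and Bob gives the second arrangement. ∎

The lower bound in (a) comes from using the lemma twice. One arrangement forces the channel $Y\to A$ to be rare. The other forces it to be common.

**Step 1: $q_-\le\kappa$.** Take the arrangement for $Y\to A$ with $M=1$. Averaging the lemma over $\lambda$ gives

$$\sum_k\sigma_k\,\mu(Y_k\to A_k\text{ is open})\le\kappa_\delta.\tag{2}$$

So $q_-\le\kappa_\delta$. Now let $\delta\to0$.

**Step 2: $q_+\ge\nu(1-\kappa)$.** Take the arrangement for $X\to B$. Averaging the lemma shows that there is a group for which the event

$$F=\{\lambda:\text{no channel }X\to B\text{ in this group is open}\}$$

has $\mu(F)\ge1-\kappa_\delta>1/2$. Number the copies in this group $1,\dots,M$. Choose all settings independently and uniformly, and put $m=m_Am_B$. Define

$$Q(a,b|x,y)=\frac1M\sum_{i=1}^M\Pr(a_i=a,\ b_i=b\mid x_i=x,\ y_i=y,\ F).$$

First, $Q$ is close to $P$. For fixed $a,b,x,y$, let

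$$W=\frac mM\sum_{i=1}^M\mathbf 1[a_i=a,\ b_i=b,\ x_i=x,\ y_i=y].$$

By (G4), the summands are independent. Thus $W$ has mean $P(a,b|x,y)$ and variance at most $m/M$. The settings are independent of $F$, so $\mathbb E[W\mid F]=Q(a,b|x,y)$. Consequently,

$$|Q(a,b|x,y)-P(a,b|x,y)|\le\frac{\mathbb E\,|W-\mathbb EW|}{\mu(F)}\le2\sqrt{m/M}.\tag{3}$$

Second, $Q$ has a large local part. Suppose $\lambda\in F$ and the channel $Y_i\to A_i$ is closed as well. Fix the settings of all other copies. By (G2), $a_i$ is then a function of $x_i$ alone and $b_i$ a function of $y_i$ alone. Averaging over these $\lambda$, over the other settings and over $i$ gives a local $L_M$ with

$$Q\ge(1-r_M)L_M,\qquad r_M=\frac1M\sum_{i=1}^M\mu(Y_i\to A_i\text{ is open}\mid F)\le\frac{q_+}{1-\kappa_\delta}.\tag{4}$$

The local behaviours form a compact set. Let $M\to\infty$ along a subsequence on which $r_M$ and $L_M$ converge. Then (3) and (4) give $\nu\le q_+/(1-\kappa_\delta)$. Now let $\delta\to0$.

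The two steps yield $\Delta\ge q_+-q_-\ge\nu(1-\kappa)-\kappa$, which is the lower bound in (a).

**Proof of (b).** Give all copies the same settings $(x,y)$. The lemma holds in every run, so (2) and its counterpart for $X\to B$ still apply. For a covariant and intrinsic law, each channel is therefore open with chance at most $\kappa$, whatever $(x,y)$ is.

Now take a single copy and fix settings $x_0,y_0$. Discard those $\lambda$ for which $X\to B$ is open at $(x_0,y)$ for some $y$, or $Y\to A$ is open at $(x,y_0)$ for some $x$. They have measure at most $(m_A+m_B)\kappa$. For every remaining $\lambda$, (G2) gives $b(x,y)=b(x_0,y)$ and $a(x,y)=a(x,y_0)$. These $\lambda$ contribute a local part of $P$, so $\nu\le(m_A+m_B)\kappa$. ∎

### 3.3 A law that attains the bound

Let $n\ge1$ and $\beta\le1$. The law draws one direction $\omega$ from $\sigma$ for the whole arrangement. The function

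$$T_\omega(t,\mathbf r)=t-\omega\cdot\mathbf r$$

never decreases along a future-directed causal curve. The law will open a channel only if $T_\omega$ strictly increases along it, which guarantees (G3).

For a given copy, put

$$C=\{\omega:T_\omega(B-X)>0\},\qquad C'=\{\omega:T_\omega(A-Y)>0\}.$$

These sets cover the sphere, because $(B-X)+(A-Y)$ is time-like and future-directed. Each has measure strictly between $0$ and $1$, because $B-X$ and $A-Y$ are space-like.

Each also has measure at least $\kappa$. For $n=1$, both measures are $1/2$. For $n\ge2$, write the rest-frame vector $B-X$ as $\tau(\sinh\zeta,\,e\cosh\zeta)$, with $\tanh\zeta=w$. A rotation and a boost of rapidity $\eta$ turn it into $(t,\mathbf r)$ with $t\ge\tau\sinh(\zeta-\eta)$ and $|\mathbf r|^2=\tau^2+t^2$. Therefore

$$t/|\mathbf r|\ge\tanh(\zeta-\eta)\ge-u,\qquad \sigma(C)=\sigma\{\omega:\omega_1>-t/|\mathbf r|\}\ge\kappa.$$

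The same argument applies to $C'$.

Choose a function $d$ from the sphere to $[0,1]$ that is $1$ on $C\setminus C'$, $0$ on $C'\setminus C$, and constant on $C\cap C'$. Its mean $h$ can be any number in $[1-\sigma(C'),\sigma(C)]$. This interval lies in $(0,1)$ and meets $[\kappa,1-\kappa]$. Choose $h$ in the intersection and set

$$p=\max\{\kappa,\nu h\},\qquad q=\max\{\kappa,\nu(1-h)\}.$$

Then $p/h$ and $q/(1-h)$ both lie in $[\nu,1]$. Each copy now proceeds as follows, with its own independent random numbers.

1. With probability $d(\omega)$ Alice leads, and otherwise Bob leads. A number $\xi$ is drawn uniformly from $[0,1)$.
2. If Alice leads, $X\to B$ is open when $\xi<p/h$. If Bob leads, $Y\to A$ is open when $\xi<q/(1-h)$. No other channel of this copy is open.
3. If $\xi\ge\nu$, the outcomes are produced by a local model for $L$ in (1).
4. If $\xi<\nu$, the leader's channel is open. The leader's outcome is drawn from the marginal of $R$, which requires only the leader's setting. The other outcome is drawn from the conditional distribution of $R$. This requires the leader's setting, available through the channel, and the leader's outcome, which can be recomputed from that setting and the shared random numbers.

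Conditions (G1) and (G2) hold by construction. Alice leads only if $\omega\in C$, and Bob only if $\omega\in C'$, so (G3) holds. Given $\omega$, the copies are independent and each has the statistics $(1-\nu)L+\nu R=P$. This proves (G4). The events can be produced in the order of $T_\omega$, with ties broken so as to respect the light cones.

The two channels are open with chances $p$ and $q$. For every copy, both lie between $\kappa$ and $\max\{\kappa,\nu(1-\kappa)\}$. The spread is therefore at most $\max\{0,\nu(1-\kappa)-\kappa\}$, which completes the proof of Theorem 1. ∎

In this law an open channel provides access to a setting and need not be used in every run. The lower bounds hold on all three readings of "open".

### 3.4 What the theorem says

**All boosts.** For $n\ge2$ and $\beta=1$, we have $\kappa=0$ and

$$\Delta_{\min}=\nu.$$

The nonlocal fraction is exactly the amount by which the chances must vary. By part (b), a covariant and intrinsic law exists only for Bell-local statistics, even if the order of generation depends on the settings.

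**One space dimension.** Here $\Delta_{\min}=0$ for every $P$. An argument confined to one line, such as Percival's, cannot exclude correlated random orders.

**Limited boosts.** For $n=3$, a setting-independent law without spread exists if and only if

$$\nu\le\frac{1-u}{1+u}.$$

The right-hand side is the square of the Doppler factor for the speed $u$.

For the unbiased correlations with CHSH value $2\sqrt2$, we have $\nu=\sqrt2-1$. Indeed, $2\sqrt2\le2(1-\nu)+4\nu$ gives $\nu\ge\sqrt2-1$. Equality is reached by mixing a Popescu–Rohrlich box with the local box whose correlators are $\pm1/2$. The condition thus becomes $u\le\sqrt2-1$. For fast measurements, $u$ tends to $\beta$, and the critical speed is about $0.414c$. For correlations with $\nu=1$, such as those of the magic square game, $\Delta_{\min}=u$, so every $\beta>w$ is too large.

**Scope.** Intrinsicness cannot be dropped. One could order all events in the frame defined by the sum of the four-velocities of all laboratories, in the manner of Dürr et al. (2014). That rule is covariant, but it makes the order in one experiment depend on unrelated experiments. The theorem also does not concern theories that give only a distribution over complete histories and deny any fact about what depends on what. Tumulka's (2006) flash theory can be read in this way, and the at-once view is of this kind.

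## 4 Consequences for Relational Quantum Mechanics

### 4.1 Relative labels are not enough

Suppose a run of the world contains one result relative to Alice and one relative to Bob. Let them keep their records and compare them later. By the CPLs, the pair found in the comparison is the pair they obtained. By the Born rule, it has the distribution $P$. A temporal law for these results is then a law for absolute events in the sense of Section 3, whatever labels the results carry. (Compare Markiewicz and Żukowski (2023), who argue that CPLs turn relative facts into hidden variables.)

A covariant and intrinsic version of RQM must therefore deny that there is a single joint fact about the two results before any comparison. Toussaint makes this denial in response to an objection by Adlam. Theorem 1 shows that he could not have avoided it. It remains to show that it suffices.

### 4.2 A law for relative events

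A *network* consists of finitely many interactions at space-time points, with future-directed causal wires running between them or out of the network. Each wire carries a finite-dimensional Hilbert space and a *pointer*, which is a projective observable holding that system's records. Each interaction $e$ applies an isometry $U_e$ from its incoming to its outgoing wires. This includes preparations, measurements, and the coherent erasures of Wigner's friend scenarios. Settings select among isometries. The pointers are taken as given.

A *path* is a sequence of wires $w_0,\dots,w_k$ in which $w_{j-1}$ enters and $w_j$ leaves an interaction $e_j$. A world line is a path. So is a sequence that follows Alice until she meets Bob and follows Bob afterwards.

A path *carries a record* if there are functions $f_j$ of the pointer on $w_j$ such that

$$U_{e_j}\,\Pi_{j-1}[v]=\Pi_j[v]\,U_{e_j}\quad\text{for all } j \text{ and all values } v.\tag{5}$$

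Here $\Pi_j[v]$ projects onto $f_j=v$ and acts as the identity on the other wires. Equation (5) covers both keeping a record and copying it into a fresh memory.

**Theorem 2.** *In every network, one can assign to each path a Markov chain of pointer values with the following properties.*

1. *The transition at $e$ is determined by the part of the network from which $e$ can be reached along wires, including $e$ and its pointers. It involves no coordinates and no order between space-like separated interactions.*
2. *Every pointer has its Born distribution.*
3. *Two paths give the same distribution to any stretch they share. All transitions at $e$ derive from one joint distribution, under which the incoming pointers jointly obey the Born rule, as do the outgoing pointers.*
4. *If a path carries a record, the recorded value is constant along it with probability one.*

The construction combines two known ideas. One is Aaronson's (2005) use of flows to define transition probabilities. The other is the pairing of perspectives at meetings, from the parallel lives models of Waegell (2018) and Brassard and Raymond-Robichaud (2019).

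*Proof.* Let $\rho_e$ be the state of the wires entering $e$. It is obtained by composing the isometries that precede $e$ along wires and tracing out all other wires. Let $\Pi(r)$ and $\Pi'(r')$ be the joint pointer projectors of the incoming and outgoing wires, and put

$$\pi(r)=\operatorname{tr}\bigl(\rho_e\Pi(r)\bigr),\qquad \pi'(r')=\operatorname{tr}\bigl(U_e\rho_eU_e^\dagger\,\Pi'(r')\bigr).$$

Call $(r,r')$ *allowed* if $\Pi'(r')U_e\Pi(r)\ne0$. For a set $S$ of incoming values, let $S'$ be the set of their allowed partners. Then $\Pi'(S')U_e\Pi(S)=U_e\Pi(S)$. Hence $\Pi(S)\le U_e^\dagger\Pi'(S')U_e$, and so $\pi(S)\le\pi'(S')$.

By the max-flow min-cut theorem, these inequalities imply that some joint distribution with marginals $\pi$ and $\pi'$ is supported on allowed pairs. Such distributions form a compact convex set. Let $J_e$ be its unique element with the least sum of squared entries.

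On a path, draw the value on $w_0$ from its Born distribution. Then draw the value on $w_j$ from $J_{e_j}$, conditional on the value on $w_{j-1}$. Property 1 is immediate.

Isometries on other wires do not change the reduced state of a given wire. The distributions $J_e$ at the two ends of a wire therefore have the same marginal on it, namely the Born distribution. Properties 2 and 3 follow by induction along the path.

Finally, suppose that $r$ gives $f_{j-1}=v$ and $r'$ gives $f_j=v'\ne v$. By (5),

$$\Pi'(r')U_{e_j}\Pi(r)=\Pi'(r')\,\Pi_j[v']\,\Pi_j[v]\,U_{e_j}\Pi(r)=0.$$

So the pair is not allowed, which proves property 4. ∎

The events relative to a system are the successive values of the chain on its world line. By property 1, they are generated in time by a rule that depends neither on a frame nor on unrelated experiments. No value is revised once it has been generated.

Property 4 gives the CPLs. Follow the path from Alice's measurement, through her memory, into Bob's. Whatever she obtained, he reads that value. By property 3, the two parts of this path are distributed as Alice's own chain and Bob's own chain.

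Internal consistency holds as well. If Bob stores both his repetition of her measurement and his reading of her record, the Born rule makes the two entries equal. By property 4, these entries are the values he found.

In a Bell test, Alice's result is generated without reference to Bob's setting, and conversely. The correlation $P$ first enters through $J_e$ at their meeting, where both settings lie in the past. Thus no retrocausality is involved.

The construction does not supply one joint realization of all the chains, and the CPLs hold along paths rather than within such a realization. One may say, with Toussaint, that there is no fact about a joint realization. Or one may say that all the values are realized and are paired at meetings, as in parallel lives. The mathematics does not decide between these readings.

## 5 Conclusion

This paper asked whether events must be relative if they are to be created in time. A random order of generation escapes the collinear arguments given so far. In one space dimension, it allows absolute events with fully invariant chances. In higher dimensions, the chances of a setting-independent law must vary by at least $\max\{0,\nu(1-\kappa)-\kappa\}$, and this amount suffices. When all boosts are allowed, it is the nonlocal fraction itself. For setting-dependent laws, full invariance is still impossible, although the exact threshold at limited speeds remains open.

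Relative events incur no such cost in any finite quantum network. Thus, in our space-time, RQM can generate its events in time by a covariant and intrinsic law if and only if it does not treat them as absolute.
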